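\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\XX{\mathcal{X}}
\newcommand\YY{\mathcal{Y}}
\newcommand\fu{\mathfrak{u}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\wt[1]{\widetilde{#1}}
\newcommand\ol[1]{\overline{#1}}
\DeclareMathOperator\Pos{Pos}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}

\begin{document}

\title[Positivity by slicing in equivariant $K$-theory]
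{Positivity by slicing in equivariant $K$-theory of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Griffeth, and Miller showed that the Schubert coefficients of
a torus-stable subvariety of $G/P$ with rational singularities
alternate in sign in equivariant $K$-theory.  We give a short proof
that uses neither mixing spaces nor general position.  Each coefficient
is the pushforward of a class along a proper map to the unipotent
radical of a Borel subgroup, and we compute it by setting the root
coordinates to zero one at a time.  This leaves smooth projective
varieties, on which Kawamata--Viehweg vanishing gives the sign.  The
argument works for every subtorus and yields a finer form of
positivity.  The companion statement for ideal sheaves of boundary
divisors needs a correction, as three concurrent lines in the plane
show; the same argument proves the corrected form.  The conjectures of
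Graham--Kumar and Griffeth--Ram on structure constants follow.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Signs in Schubert calculus are usually explained by moving
subvarieties.  A coefficient is written as an invariant of an
intersection, a group puts the intersection in general position, and
the invariant then visibly has the right sign.  In cohomology it is a
number of points.  In $K$-theory it is an Euler characteristic, and
Brion \cite{brion} determined its sign by Kawamata--Viehweg vanishing,
proving a conjecture of Buch \cite{buch}.

Translation does not preserve equivariant classes, so the equivariant
theory needs a further idea.  Graham proved positivity in equivariant
cohomology by induction through a unipotent group \cite{graham}, and
Anderson reproved it by moving subvarieties inside a Borel mixing space
\cite{and07}.  Anderson, Griffeth, and Miller combined the second
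method with Brion's to prove sign alternation in equivariant $K$-theory
\cite[Theorem~4.1]{AGM}, settling conjectures of Graham--Kumar
\cite{GrKu} and Griffeth--Ram \cite{GrRa}.  Our purpose is to give a
simpler proof of their theorem (Theorem~\ref{t:main}).

The proof in \cite{AGM} relies on Sierra's homological transversality
theorem, Elkik's theorems on rational singularities in families, and a
calculation of dualizing sheaves.  The most economical version of the
method known to us is the degree zero case of the recent work of Yang
\cite{yang} and of Buch, Chaput, Mihalcea, and Perrin \cite{BCMP} on
structure constants in quantum $K$-theory.  These authors apply the
vanishing theorem directly on a resolved intersection.  For each
monomial of each coefficient, they still form a mixing space, move by a
general section of a group scheme, prove transversality along all
boundary strata, and construct a nef and big divisor on the result.  A
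separate argument shows that only finitely many monomials occur.

We replace all of these steps by an induction.  Let $U$ be the
unipotent radical of a Borel subgroup.  The intersections of a
torus-stable subvariety with \emph{all} $U$-translates of an opposite
Schubert variety form a family over~$U$, on which the torus still acts.
The whole equivariant coefficient is a pushforward from this family
(Section~\ref{s:family}).  Now $U$ is a vector space, with one
coordinate for each positive root~$\alpha$.  If a coordinate vanishes
identically on the family, it contributes a factor $1-e^{-\alpha}$.
If not, we pass to its divisor of zeros.  When no coordinates remain we
are on a projective variety, where the vanishing theorem applies
(Section~\ref{s:slicing}).

Why does positivity survive the passage to a divisor that may be
reducible and nonreduced?  On a log resolution, the divisor can be
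taken apart one smooth component at a time.  If this is done in the
right order, which is found by sorting a list of fractions, every piece
inherits the hypothesis of the vanishing theorem
(Lemma~\ref{l:slice}).  The outcome is a finite positive formula, valid
for every subtorus (Theorem~\ref{t:strong}).  The transversality
statement \cite[Theorem~4.2]{AGM}, through which the original proof
passes, is neither used nor reproved.

The theorem of \cite{AGM} has two halves.  We prove the one about
structure sheaves exactly as stated there.  The one about ideal sheaves
of boundary divisors is false as stated, even for a reduced ample
divisor in~$\PP^2$ (Example~\ref{ex:lines}).  We prove it for every
ample boundary once the ideal sheaf is replaced by the derived
pushforward of the boundary ideal of a log resolution.  This changes
nothing in the cases where the argument of \cite{AGM} applies
(Remark~\ref{r:gap}), and all three corollaries of \cite[Section~5]{AGM}
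follow (Section~\ref{s:applications}).

Several ingredients come from elsewhere.  We retain from the earlier
proofs the duality of Schubert bases, resolution of singularities, and
Brion's use of Kawamata--Viehweg vanishing; families of translates also
appear in \cite{brion,AGM}.  In cohomology, slicing by coordinate
hyperplanes is Joseph's recursion for multidegrees (see \cite{KZJ}),
and it is close in spirit to Graham's induction.  Knutson observed that
the latter produces squarefree monomials in the positive roots (see
\cite{and23}), and Theorem~\ref{t:strong} is a $K$-theoretic form of
that fact.  Our ordering of components refines the filtration by
jumping numbers of multiplier ideals \cite{ELSV}, and the weight
estimate in Lemma~\ref{l:projective} is related to the Newton polytope
bounds for motivic Chern classes \cite{FRW}.

\section{Flag varieties, pairs, and $K$-theory}\label{s:background}

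Varieties are complex, quasi-projective, reduced, and equidimensional,
but may be reducible.  We abbreviate ``reduced with simple normal
crossings'' to \emph{snc}.

\subsection{Lie theory}

Let $G$ be a semisimple group of adjoint type, with opposite Borel
subgroups $B$ and~$B^-$, maximal torus $T=B\cap B^-$, and a parabolic
subgroup $P\supseteq B$.  The exponential map identifies the unipotent
radical $U$ of~$B$, on which $T$ acts by conjugation, with its Lie
algebra~$\fu$.  The weights of $\fu$ are the positive roots, and
$\alpha_1,\dots,\alpha_s$ are the simple ones.  Fix a subtorus
$S\subseteq T$, with character lattice~$\Lambda$.  A basis
$\beta_1,\dots,\beta_r$ of $\Lambda$ is \emph{positive} if every
$\alpha_i|_S$ has nonnegative coordinates in it.

\subsection{Equivariant $K$-theory}

We write $K_S$ for the Grothendieck group of $S$-equivariant coherent
sheaves; pullbacks, pushforwards, and products of classes are derived
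\cite[Chapter~5]{CG}.  The ring $R(S)=K_S(\mathrm{pt})$ has the basis
$\{e^\lambda\}_{\lambda\in\Lambda}$, and $\chi_S$ denotes pushforward
to a point.  For a representation $E$ of~$S$, restriction to the origin
identifies $K_S(E)$ with $R(S)$.  If $E$ has weights
$\gamma_1,\dots,\gamma_n$, its coordinate functions $z_i$ have weights
$-\gamma_i$, so the hyperplane $z_i=0$ has class $1-e^{-\gamma_i}$.

\begin{defn}
For a compact convex set $\Pi\subset\Lambda\otimes\RR$, let
$\Pos(E,\Pi)\subseteq R(S)$ consist of all finite sums, possibly empty,
of terms
\[
  e^{-\lambda}\prod_{i\in I}(e^{-\gamma_i}-1),
  \qquad I\subseteq\{1,\dots,n\},\quad
  \lambda\in\Lambda\cap\Big(\Pi+\sum_{i\notin I}[0,1]\gamma_i\Big).
\]
Set $\Pos(E)=\Pos(E,\{0\})$.
\end{defn}

\subsection{Schubert varieties}

Let $X=G/P$, and let $W^P$ be the set of minimal coset representatives
in the Weyl group.  For $w\in W^P$, the Schubert variety
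$X_w=\ol{BwP/P}$ has dimension $\ell(w)$, and the opposite Schubert
variety $X^w=\ol{B^-wP/P}$ has codimension $\ell(w)$.  They have
rational singularities \cite[Section~3.4]{BK}.  The complements
$\del X_w$ and $\del X^w$ of their open cells are supports of ample
Cartier divisors, cut out by extremal Pl\"ucker coordinates.  Write
$\OO_w$ and $\OO^w$ for the classes of the structure sheaves, and set
$\xi_w=[\OO_{X_w}(-\del X_w)]$ and $\xi^w=[\OO_{X^w}(-\del X^w)]$.
Each of these four families is an $R(S)$-basis of $K_S(X)$.  For the
pairing $\langle a,b\rangle=\chi_S(a\cdot b)$, one has
\cite[Proposition~2.1]{GrKu}
\begin{equation}\label{eq:duality}
  \langle\OO_v,\xi^w\rangle=\langle\xi_v,\OO^w\rangle=\delta_{v,w}.
\end{equation}

\subsection{Mixing spaces}\label{sub:mixing}

These are needed only to state the theorem in its original form.  Given
a basis $\beta_1,\dots,\beta_r$ of $\Lambda$ and an integer~$m$, take
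the principal $S$-bundle over $(\PP^m)^r$ for which $\beta_i$ induces
$\OO(1)$ on the $i$th factor.  Let $\XX$ and $\YY$ be the associated
bundles with fibers $X$ and~$Y$, for $Y\subseteq X$ an $S$-stable
subvariety.  Passing to associated sheaves gives a ring homomorphism
$K_S(X)\to K(\XX)$, denoted by a bar.  For $J\in\NN^r$, let $\OO^J$ be
the image of $\prod_i(1-e^{-\beta_i})^{j_i}$, and put $|J|=\sum j_i$.
Then $\OO^J=0$ unless $J\in\{0,\dots,m\}^r$, and for $J$ in this range
$\{\OO^J\cdot\ol\OO_w\}$ and $\{\OO^J\cdot\ol\xi_w\}$ are $\ZZ$-bases
of $K(\XX)$.

\subsection{Kawamata--Viehweg vanishing}

We use two cases of \cite[Theorem~1-2-3]{KMM}.

\begin{thm}\label{t:kv}
Let $L$ be a line bundle on a smooth variety~$V$, and $\Delta$ a
$\QQ$-divisor with snc support and coefficients in $[0,1)$.
\begin{enumerate}[1.]
\item If $V$ is projective and $L-\Delta$ is ample, then
$H^i(V,\omega_V\otimes L)=0$ for $i>0$.
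\item If $f\colon V\to Y$ is projective and birational and $L-\Delta$
is $f$-nef, then $R^if_*(\omega_V\otimes L)=0$ for $i>0$.
\end{enumerate}
\end{thm}

\subsection{Pairs and their classes}\label{sub:pairs}

A \emph{pair} $(Y,\del Y)$ consists of an $S$-variety $Y$ and an
$S$-stable subset $\del Y$, possibly empty, that is the support of an
effective Cartier divisor.  The boundary $\del Y$ is \emph{ample} if
this divisor can be chosen ample.  A \emph{log resolution} is an
equivariant projective birational morphism $f\colon V\to Y$ such that
$V$ is smooth and $D=f^{-1}(\del Y)_{\mathrm{red}}$ is snc.  Log
resolutions exist, and can be obtained by sequences of equivariant
blow-ups \cite[Chapter~3]{kollar}.  Define
\[
  \xi(Y,\del Y)=f_*[\OO_V(-D)]\in K_S(Y).
\]
We use the same symbol for the pushforward of this class under a closed
embedding.  The next two lemmas are standard, and we recall their
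proofs.

\begin{lemma}\label{l:independent}
The class $\xi(Y,\del Y)$ does not depend on the log resolution.
\end{lemma}
\begin{proof}
Two log resolutions are dominated by a third, so consider a morphism
$h\colon(V',D')\to(V,D)$ between log resolutions.  Logarithmic forms
pull back to logarithmic forms, so $h_*\omega_{V'}(D')=\omega_V(D)$.
The higher direct images vanish by Theorem~\ref{t:kv}, with
$\Delta=D'-\eps h^*D$ for small $\eps>0$.  Grothendieck duality now
gives $Rh_*\OO_{V'}(-D')=\OO_V(-D)$.
\end{proof}

If $Y$ is normal, the sheaf $f_*\OO_V(-D)$ is the ideal sheaf
$\OO_Y(-\del Y)$ of the reduced boundary.  In that case
$\xi(Y,\del Y)=[\OO_Y(-\del Y)]$ as soon as
\begin{equation}\label{eq:acyclic}
  R^if_*\OO_V(-D)=0\quad\text{for all }i>0.
\end{equation}
In particular, $\xi(Y,\varnothing)=[\OO_Y]$ if $Y$ has rational
singularities.  (For such~$Y$, condition \eqref{eq:acyclic} says that
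$\del Y$ has Du~Bois singularities; see \cite{schwede} and
\cite[Theorem~1.8]{park}.  We do not use this.)

\begin{lemma}\label{l:schubert}
We have $\xi(X_w,\del X_w)=\xi_w$ and $\xi(X^w,\del X^w)=\xi^w$.
\end{lemma}
\begin{proof}
A Bott--Samelson resolution $f\colon V\to X_w$ is a $B$-equivariant log
resolution that factors through $G/B$.  It satisfies
$\OO_V(-D)\cong\omega_V\otimes L$, where $L$ is the pullback of the
ample line bundle $\mathcal L_\rho$ on $G/B$
\cite[Proposition~2.2.2]{BK}.  So \eqref{eq:acyclic} follows from
Theorem~\ref{t:kv}.  For $X^w$, exchange $B$ and~$B^-$.
\end{proof}

\section{Main theorems}\label{s:main}

\begin{thm}[{cf.\ \cite[Theorem~4.1]{AGM}}]\label{t:main}
Fix a positive basis for~$S$, and let $Y\subseteq X$ be an $S$-stable
closed subvariety with rational singularities.
\begin{enumerate}[1.]
\item In the expansion
$[\OO_\YY]=\sum_{J,w}c_{J,w}\,\OO^J\cdot\ol\OO_w$, we have
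\[
  (-1)^{\dim Y-\ell(w)+|J|}\,c_{J,w}\geq0.
\]
\item Let $\del Y$ be an ample boundary.  In the expansion
$\ol{\xi(Y,\del Y)}=\sum_{J,w}d_{J,w}\,\OO^J\cdot\ol\xi_w$, we have
\[
  (-1)^{\dim Y-\ell(w)+|J|}\,d_{J,w}\geq0.
\]
If \eqref{eq:acyclic} holds, the class being expanded is
$[\OO_\YY(-\del\YY)]$.
\end{enumerate}
\end{thm}

We deduce this from a statement with no hypothesis on the subtorus or
on singularities.

\begin{thm}\label{t:strong}
Let $S\subseteq T$ be any subtorus, let $(Y,\del Y)$ be a pair with $Y$
an $S$-stable closed subvariety of~$X$, and let $w\in W^P$.  Then
\[
  (-1)^{\dim Y-\ell(w)}\big\langle\xi(Y,\del Y),\,\xi^w\big\rangle
  \in\Pos(\fu).
\]
If $\del Y$ is ample, the same is true with $\OO^w$ in place
of~$\xi^w$.
\end{thm}
\begin{proof}
Proposition~\ref{p:family} writes the pairing as $\pi_*\xi(M,\del M)$,
where $(M,\del M)$ is a pair with ample boundary,
$\pi\colon M\to\fu$ is proper and equivariant, and
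$\dim M-\dim\fu=\dim Y-\ell(w)$ unless $M$ is empty.  Apply
Theorem~\ref{t:slicing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $y_i=e^{-\beta_i}-1$.  If $\mu\in\Lambda$ has nonnegative
coordinates $k_i$, then $e^{-\mu}=\prod(1+y_i)^{k_i}$ and $e^{-\mu}-1$
lie in $\NN[y_1,\dots,y_r]$.  Since the basis is positive, this applies
to the weights of $\fu$ and to each $\lambda$ in the definition of
$\Pos(\fu)$.  Hence
\begin{equation}\label{eq:pos}
  \Pos(\fu)\subseteq\NN[y_1,\dots,y_r].
\end{equation}
By \eqref{eq:duality}, the coefficient of $\OO_w$ in $[\OO_Y]$ is
$\langle\xi(Y,\varnothing),\xi^w\rangle$, and the coefficient of
$\xi_w$ in $\xi(Y,\del Y)$ is $\langle\xi(Y,\del Y),\OO^w\rangle$.
By Theorem~\ref{t:strong}, both lie in
$(-1)^{\dim Y-\ell(w)}\NN[y_1,\dots,y_r]$.  Finally, the monomial $y^J$
maps to $(-1)^{|J|}\OO^J$ in $K(\XX)$.
\end{proof}

In \cite{AGM}, part~2 is asserted for $[\OO_\YY(-\del\YY)]$ whenever
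the ample boundary is Cohen--Macaulay.  That hypothesis is not enough.

\begin{example}\label{ex:lines}
Let $G=PGL_3$, with $B$ upper triangular, and let $Y=X=\PP^2$, with
coordinates $x_0,x_1,x_2$.  Take $S=\{\mathrm{diag}(t,1,1)\}$ and let
$\beta$ be the character~$t$.  The simple roots restrict to $\beta$
and~$0$, so $\beta$ is a positive basis.  The divisor
\[
  \del Y=\{x_1x_2(x_1+x_2)=0\}
\]
is $S$-stable, reduced, Cartier, ample, and Cohen--Macaulay.  Its
equation has weight zero, so $\OO_Y(-\del Y)\cong\OO(-3)$
equivariantly.  The cohomology of $\OO(-3)$ is spanned by the \v Cech
class $1/x_0x_1x_2\in H^2$, which has weight $\beta$ because $x_0$ has
weight $-\beta$.  By \eqref{eq:duality}, the coefficient of
$\xi_{\mathrm{id}}$ in $[\OO_Y(-\del Y)]$ is therefore $e^\beta$.  This
is the inverse of $1-(1-e^{-\beta})$, so it maps to
$\sum_{j=0}^m\OO^j$.  Thus $\OO^1\cdot\ol\xi_{\mathrm{id}}$ has
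coefficient $+1$ in $[\OO_\YY(-\del\YY)]$, whereas the asserted sign is
$(-1)^{2-0+1}$.
\end{example}

\begin{remark}\label{r:gap}
The proof of \cite[Theorem~10.4(2)]{AGM} treats the scheme-theoretic
preimage of $\del Y$ in a log resolution as reduced.  In
Example~\ref{ex:lines}, blowing up the triple point produces a
component of multiplicity three.  Whenever the preimage is reduced,
condition \eqref{eq:acyclic} follows from the hypotheses of \cite{AGM}.
Indeed, $f_*\omega_V=\omega_Y$ then gives
\[
  f_*\omega_V(D)=\mathcal{H}om\big(\OO_Y(-\del Y),\omega_Y\big),
\]
and the higher direct images vanish as in Lemma~\ref{l:independent}.
Since $Y$ and $\del Y$ are Cohen--Macaulay, $\OO_Y(-\del Y)$ is a
maximal Cohen--Macaulay sheaf, and duality yields
$Rf_*\OO_V(-D)=\OO_Y(-\del Y)$.
\end{remark}

\section{Applications to positivity conjectures}\label{s:applications}

\begin{cor}\label{c:subvariety}
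Let $Y\subseteq X$ be an $S$-stable closed subvariety with rational
singularities, and write $[\OO_Y]=\sum a_w\OO_w$ in $K_S(X)$.  Then
$(-1)^{\dim Y-\ell(w)}a_w$ lies in $\NN[e^{-\beta_i}-1]_{i=1}^r$ for
every positive basis.  It lies in $\NN[e^{-\alpha_i|_S}-1]_{i=1}^s$ if
the $\alpha_i|_S$ generate the monoid of lattice points in the cone
they span.
\end{cor}
\begin{proof}
By Theorem~\ref{t:strong} it lies in $\Pos(\fu)$.  Now use
\eqref{eq:pos}, or the same argument with the $\alpha_i|_S$ in place of
the~$\beta_i$.
\end{proof}

This contains \cite[Corollary~5.1]{AGM}.  The second assertion is a
case of \cite[Conjecture~7.1]{GrKu}; we make no claim about that
conjecture for other subtori.

\begin{cor}[{\cite[Corollaries~5.2 and~5.3]{AGM}}]\label{c:constants}
In $K_T(X)$, write
\[
  \xi^u\xi^v=\sum_w p_{uv}^w\,\xi^w
  \quad\text{and}\quad
  \OO^u\OO^v=\sum_w c_{uv}^w\,\OO^w.
\]
After multiplication by $(-1)^{\ell(w)-\ell(u)-\ell(v)}$, both
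$p_{uv}^w$ and $c_{uv}^w$ lie in $\Pos(\fu)$, and hence in
$\NN[e^{-\alpha_i}-1]_{i=1}^s$.
\end{cor}
\begin{proof}
Take $S=T$.  Apply Proposition~\ref{p:family} to $(X_w,\varnothing)$
and $(X^u,\del X^u)$, or to $(X_w,\del X_w)$ and $(X^u,\varnothing)$.
Since $X_w$ and $\del X_w$ are $U$-stable, $(M,\del M)$ is the product
of $U$ with a pair $(Y',\del Y')$, where $Y'=X_w\cap X^u$.  By the
proposition, this pair has ample boundary, is empty or of dimension
$\ell(w)-\ell(u)$, and has class $\OO_w\xi^u$ or $\xi_w\OO^u$,
respectively.  Theorem~\ref{t:strong} therefore applies to
$p_{uv}^w=\langle\OO_w\xi^u,\xi^v\rangle$ and to
$c_{uv}^w=\langle\xi_w\OO^u,\OO^v\rangle$.
\end{proof}

\section{A family over the unipotent group}\label{s:family}

Let $(Y,\del Y)$ be a pair in~$X$, as in Theorem~\ref{t:strong}.  Let
$(Z,\del Z)$ be $(X^w,\del X^w)$ or $(X^w,\varnothing)$, so that its
class is $\xi^w$ or~$\OO^w$.  In the second case assume that $\del Y$
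is ample.  Put $Q=Y\times Z$ and
$\del Q=(\del Y\times Z)\cup(Y\times\del Z)$.  Using the
$S$-equivariant map
\[
  a\colon U\times X\to X\times X,\qquad a(g,x)=(gx,x),
\]
define $M=a^{-1}(Q)$ and $\del M=a^{-1}(\del Q)$.  The projection
$\pi\colon M\to U\cong\fu$ is proper and equivariant, with fibers
$g^{-1}Y\cap Z$.

\begin{prop}\label{p:family}
$(M,\del M)$ is a pair with ample boundary, and is empty or of
dimension $\dim U+\dim Y-\ell(w)$.  Its class in $K_S(U\times X)$
restricts to $\xi(Y,\del Y)\cdot\xi(Z,\del Z)$ on $\{1\}\times X$.
Consequently
\[
  \pi_*\xi(M,\del M)=\big\langle\xi(Y,\del Y),\,\xi(Z,\del Z)\big\rangle.
\]
\end{prop}
\begin{proof}
Let $\wt Q\to Q$ be the product of a log resolution of $Y$ and a
Bott--Samelson resolution of~$Z$, and let $\wt M\to M$ be its pullback
along~$a$.  The group $B^-$ acts on $X\times X$, $Q$, and $\wt Q$
through their second factors, preserving the boundaries.  The map
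\[
  a'\colon U\times X\times B^-\to X\times X,\qquad
  a'(g,x,b)=b\cdot a(g,x)=(gx,bx),
\]
is smooth.  Indeed, it is the open embedding
$(g,x,b)\mapsto(gb^{-1},bx)$ into $G\times X$, followed by the fiber
bundle $(h,x)\mapsto(hx,x)$ with fiber~$P$.  By $B^-$-equivariance, the
pullback of $\wt Q\to Q$ along $a'$ is isomorphic to
$\wt M\times B^-\to M\times B^-$, compatibly with the boundaries.

Log resolutions are preserved by smooth base change, and we may cancel
the factor~$B^-$.  So $M$ is reduced of the stated pure dimension,
$\del M$ is nowhere dense, and $\wt M\to M$ is a log resolution whose
boundary divisor is the pullback of that of~$\wt Q$.  The fiber square
defining $\wt M$ from $U\times X\to X\times X\leftarrow\wt Q$ consists
of smooth varieties, with $\wt M$ of the expected dimension, so it is
Tor-independent.  Base change and the K\"unneth formula give
\[
  \xi(M,\del M)=a^*\big(\xi(Y,\del Y)\boxtimes\xi(Z,\del Z)\big).
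\]
On $\{1\}\times X$ the map $a$ is the diagonal, which gives the
restriction.  The formula for $\pi_*$ follows by base change to
$1\in U$.

Finally, choose effective Cartier divisors with supports $\del Y$
and~$\del Z$, one of them ample.  The projections $M\to Y$ and $M\to Z$
are affine, because $M$ embeds as a closed subvariety of $U\times Y$
and of $U\times Z$.  Hence the ample divisor pulls back to an ample
divisor on~$M$.  A large multiple of it, plus the pullback of the other
divisor, is ample with support~$\del M$.
\end{proof}

\begin{example}
Let $X=\PP^1$, with positive root $\alpha$ and reflection~$s_\alpha$,
and let $Y$ be the $B^-$-fixed point.  Take $\del Z=\del X^w$.  For
$w=\mathrm{id}$, the variety $M$ is $U$ and $\del M$ is the origin.
For $w=s_\alpha$, the variety $M$ is the origin.  Therefore
$[\OO_Y]=e^{-\alpha}\OO_{\mathrm{id}}+(1-e^{-\alpha})\OO_{s_\alpha}$.
\end{example}

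\section{Slicing by coordinate hyperplanes}\label{s:slicing}

It remains to prove the following statement, which does not involve
flag varieties.

\begin{thm}\label{t:slicing}
Let $(M,\del M)$ be a pair with ample boundary, and let
$\pi\colon M\to E$ be a proper equivariant map to a representation
of~$S$.  Then
\[
  (-1)^{\dim M-\dim E}\,\pi_*\xi(M,\del M)\in\Pos(E).
\]
\end{thm}

For the induction we enlarge the supply of line bundles.  Let $V$ be a
smooth connected $S$-variety and $\Sigma$ an $S$-stable snc divisor on
it.  Each component of $\Sigma$ is $S$-stable, since $S$ is connected,
and so defines an equivariant line bundle.  A class
$A\in\Pic_S(V)\otimes\QQ$ has a \emph{weight}
$A_p\in\Lambda\otimes\QQ$ at each fixed point~$p$, given by the action
on the fiber.  Only finitely many weights occur.  As before, $\Pi$
denotes a compact convex subset of $\Lambda\otimes\RR$.

\begin{defn}
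An equivariant line bundle $L$ is \emph{$\Pi$-admissible} on
$(V,\Sigma)$ if there is a $\QQ$-divisor $\Delta$ with
$0\leq\Delta\leq\Sigma$ such that $A=L-\Delta$ is ample and has all its
weights in~$\Pi$.
\end{defn}

\begin{lemma}\label{l:projective}
If $V$ is projective of dimension~$d$ and $L$ is $\Pi$-admissible, then
$(-1)^d\chi_S(L^{-1})$ is a sum of characters $e^{-\lambda}$ with
$\lambda\in\Pi$.
\end{lemma}
\begin{proof}
For small $\eps>0$ the class $L-(1-\eps)\Delta$ is still ample.  By
Theorem~\ref{t:kv} and Serre duality,
$(-1)^d\chi_S(L^{-1})=\sum e^{-\lambda}$, where $\lambda$ runs over the
weights of $H^0(V,\omega_V\otimes L)$.  Fix one such~$\lambda$, and a
one-parameter subgroup $\sigma$ of~$S$.

The fixed locus of $\sigma$ has a component along which all cotangent
weights are nonnegative: the one that attracts a dense open set as
$t\to\infty$ \cite{BB}.  This component is projective and $S$-stable,
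so it contains an $S$-fixed point~$p$.  Choose a weight basis of
$T_p^*V$ that includes a conormal vector to each component of $\Sigma$
through~$p$.  Its weights $\theta_1,\dots,\theta_d$ satisfy
$\langle\sigma,\theta_i\rangle\geq0$.  At~$p$, the weight of $\omega_V$
is $\sum\theta_i$, and that of $\Delta$ is $-\sum b_i\theta_i$ with
$b_i\in[0,1]$.  A nonzero section of weight $\lambda$ has a nonzero
leading Taylor term in $\Sym(T_p^*V)\otimes(\omega_V\otimes L)|_p$, so
\[
  \lambda=A_p+\sum_i(k_i+1-b_i)\,\theta_i
  \quad\text{for some }k_i\in\NN.
\]
Thus $\langle\sigma,\lambda\rangle\geq\langle\sigma,A_p\rangle
\geq\min_\Pi\sigma$.  As this holds for every~$\sigma$, we conclude
that $\lambda\in\Pi$.
\end{proof}

Write $\Sigma=\sum D_j$.  Each component $D_j$ is smooth and connected,
and it carries the snc divisor $\Sigma_j=(\Sigma-D_j)|_{D_j}$.

\begin{lemma}\label{l:slice}
Let $z$ be a nonzero regular function on $V$ of weight $-\gamma$, whose
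divisor $F$ is supported on~$\Sigma$.  If $L$ is $\Pi$-admissible, then
$L^{-1}|_F$ has an equivariant filtration in which each quotient is the
inverse of a $(\Pi+[0,1]\gamma)$-admissible line bundle on some
$(D_j,\Sigma_j)$ with $D_j\subseteq F$.
\end{lemma}
\begin{proof}
Write $F=\sum m_jD_j$ and $\Delta=\sum b_jD_j$.  List the pairs of
integers $(j,k)$ with $0\leq k<m_j$ in weakly increasing order of
\[
  t(j,k)=\frac{b_j+k}{m_j}\in[0,1].
\]
Starting from zero and adding $D_j$ at the entry $(j,k)$, we build up
the divisor~$F$.  Fix an entry $(j,k)$, put $t=t(j,k)$, and let
$F'=\sum k_iD_i$ be the divisor built before this entry, so that
$k_j=k$.  The exact sequences
\[
  0\to\OO_V(-F')|_{D_j}\to\OO_{F'+D_j}\to\OO_{F'}\to0
\]
filter $L^{-1}|_F$ with quotients $L(F')^{-1}|_{D_j}$.

Consider $\Delta'=\Delta+F'-tF$, whose coefficient along $D_i$ is
$b_i+k_i-tm_i$.  This is at least~$0$: use $t\leq t(i,k_i)$ if
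$k_i<m_i$, and $t\leq1$ if $k_i=m_i$.  It is at most~$1$: use
$t\geq t(i,k_i-1)$ if $k_i>0$, and $t\geq0$ if $k_i=0$.  For $i=j$ it
is zero.  Hence $\Delta'$ restricts to a $\QQ$-divisor on $D_j$ between
$0$ and~$\Sigma_j$.  Moreover,
\[
  L(F')-\Delta'=A+tF.
\]
Since $\OO_V(F)=z^{-1}\OO_V$ is the trivial bundle with
weight~$\gamma$, this class is ample and has its weights in
$\Pi+t\gamma$.  The same is then true of its restriction to~$D_j$.
\end{proof}

\begin{prop}\label{p:induction}
Let $\pi\colon V\to E$ be a proper equivariant map to a representation
of dimension~$n$.  Suppose that each coordinate $z_i$ either vanishes
identically on $V$ or has all its zeros in~$\Sigma$.  If $L$ is
$\Pi$-admissible, then
\[
  (-1)^{\dim V-n}\,\pi_*[L^{-1}]\in\Pos(E,\Pi).
\]
\end{prop}
\begin{proof}
We use induction on~$n$, the case $n=0$ being
Lemma~\ref{l:projective}.  For $n>0$, let $E'$ be the hyperplane
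$z_n=0$.

If $z_n$ vanishes on~$V$, then $\pi$ factors through a map
$\pi'\colon V\to E'$, and
$-\pi_*[L^{-1}]=(e^{-\gamma_n}-1)\,\pi'_*[L^{-1}]$ in $R(S)$.  The
claim follows because
$(e^{-\gamma_n}-1)\Pos(E',\Pi)\subseteq\Pos(E,\Pi)$.

Otherwise $F=\pi^{-1}(E')$ is a Cartier divisor.  Restriction to $E'$
is the identity on $R(S)$, and by base change it takes $\pi_*[L^{-1}]$
to the pushforward of $[L^{-1}|_F]$ along $F\to E'$.  Apply
Lemma~\ref{l:slice}.  Each map $D_j\to E'$ that arises satisfies the
hypothesis, since a coordinate not vanishing identically on $D_j$ has
its divisor supported on $\Sigma-D_j$.  The dimensions of source and
target both drop by one, so the sign is unchanged.  The claim follows
because $\Pos(E',\Pi+[0,1]\gamma_n)\subseteq\Pos(E,\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slicing}]
Let $H$ be an ample effective Cartier divisor with support $\del M$.
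Construct a log resolution $f\colon V\to M$, with boundary~$D$, by
equivariant blow-ups.  We can arrange that $D$, the exceptional
divisors of the blow-ups, and the divisors of the nonzero coordinates
$z_i$ on each component of $V$ all lie in one $S$-stable snc
divisor~$\Sigma$.  Some effective combination $C$ of the exceptional
divisors has the property that $-C$ is $f$-ample.

For large~$k$, the divisor $A=kf^*H-C$ is ample, with positive
coefficients along $D$ and nonpositive coefficients elsewhere.  Hence
$0\leq D-\eps A\leq\Sigma$ for all small rational $\eps>0$.  If $\Pi$
is a closed ball about the origin containing the weights of~$A$, this
says that $\OO_V(D)$ is $\eps\Pi$-admissible.  By
Lemma~\ref{l:independent} and Proposition~\ref{p:induction}, applied to
each component of~$V$,
\[
  (-1)^{\dim M-\dim E}\,\pi_*\xi(M,\del M)\in\Pos(E,\eps\Pi).
\]
The finitely many sets $\sum_{i\notin I}[0,1]\gamma_i$ are compact, so
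for small $\eps$ adding $\eps\Pi$ to them creates no new lattice
points.  Thus $\Pos(E,\eps\Pi)=\Pos(E)$.
\end{proof}

\end{document}
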